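\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{RADEMACHER CHAOS IN SYMMETRIC SPACES:\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Astashkin's theorem that the systems
$\{r_i(t)r_j(t)\}_{i<j}$ and $\{r_i(s)r_j(t)\}_{i,j=1}^\infty$ are equivalent
to the canonical basis of $l_2$ in precisely those symmetric spaces which
contain $H$, the closure of $L_\infty$ in the exponential Orlicz space.
Necessity follows from one observation: each bounded function in the unit ball
of $H$ is majorized in distribution, up to absolute constants, by a single
normalized chaos polynomial. No limit theorem, duality or decoupling is used.
We also deduce the criterion for complementability of the chaos, without
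assuming that the norm is order semi-continuous.
\end{abstract}

\section{Introduction}

Consider the Rademacher functions
$$
r_k(t)={\rm sign}\sin 2^k\pi t\quad(k=1,2,\dots)
$$
on $I=[0,1]$. With respect to the Lebesgue measure $\mu$ they are independent
symmetric signs. Their pairwise products form two orthonormal systems,
\begin{equation}\label{systems}
\{r_i(t)r_j(t)\}_{i<j}\ \mbox{ on } I,\qquad
\{r_i(s)r_j(t)\}_{i,j=1}^\infty\ \mbox{ on } I\times I,
\end{equation}
which generate the {\it Rademacher chaos} of degree 2 and its decoupled version.

The symmetric spaces in which $\{r_k\}$ is equivalent to the canonical basis of
$l_2$ were found by Rodin and Semenov \cite{RS}; for complementability of its
span see \cite[Theorem 2.b.4]{LT}. Astashkin \cite[Theorems 1--4]{A} solved both
problems for the systems \eqref{systems}. Chaos of higher degree is treated in
\cite{AL1}, and the subject is surveyed in \cite{Book}.

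The hard part is the necessity of the condition on the space. In \cite{A} it is
obtained by a passage to the limit. This takes the central limit theorem, a
lemma on convergence of rearrangements, the second associated space, and
estimates for the distribution of $\ln(e/s)\ln(e/t)$. A decoupling argument then
connects the two systems. The limiting scheme comes from \cite{RS} and is also
relied on in later work such as \cite{C}. For Orlicz spaces there is a shortcut,
which uses only the set where all the signs equal~$1$
\cite[proof of Theorem 3]{AL2}. It controls just the fundamental function,
however, and that is not enough in a general symmetric space. (We have not been
able to consult the proofs in \cite{AL1} and \cite{Book}.)

Our purpose is to remove the passage to the limit, and with it all the tools
listed above. We keep the test polynomials of \cite{A}, but we first fix a
bounded function and only then choose a polynomial. A bounded function has to be
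checked at finitely many levels, and one polynomial handles all of them
(Lemma~\ref{major}). The definition of a symmetric space then finishes the proof.

The estimate at each level is the block argument of Montgomery-Smith \cite{MS},
based on the Paley--Zygmund inequality. For Rademacher series of degree 1, a
related majorization result is due to Astashkin and Semenov \cite{AS}.
Sufficiency rests on Bonami's inequality \cite{B}, whose usual short proof we
include. Section 2 contains the whole proof of the equivalence criterion, and
Section 3 derives the complementability criterion from it. The results of
\cite[Section 4]{A} on spaces close to $L_\infty$ are not considered here.

\medskip
We now fix the terminology. Put $n_x(z)=\mu\{|x|>z\}$. A nonzero Banach space
$X$ of measurable functions on $I$ is {\it symmetric} (s.s.) if
$$
y\in X,\quad n_x\le n_y\qquad\Longrightarrow\qquad
x\in X,\quad \|x\|_X\le\|y\|_X .
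$$
Nothing else is assumed about $X$. Every s.s.\ satisfies
$L_\infty\subset X\subset L_1$ \cite[Theorem II.4.1]{KPS}, and we fix $D=D(X)$
such that
\begin{equation}\label{L1}
\|x\|_1\le D\|x\|_X\quad(x\in X).
\end{equation}
Inclusions between s.s.\ are continuous by the closed graph theorem. Let $L_M$
be the Orlicz space for $M(u)=e^u-1$, with the norm
$$
\|x\|_{L_M}=\inf\Big\{\lambda>0:\ \int_0^1e^{|x|/\lambda}\,d\mu\le2\Big\},
$$
and let $H$ be the closure of $L_\infty$ in $L_M$.

The space $X(I\times I)$ is obtained from $X$ by a measure-preserving
identification of the square with the interval; the choice of identification
does not matter. We interlace the binary digits of $s$ and $t$, so that
$r_i(s)r_j(t)$ becomes $r_{2i-1}r_{2j}$. Both systems \eqref{systems} then
consist of Walsh functions $w_A=\prod_{i\in A}r_i$ on $I$ (with
$w_\emptyset=1$), and both satisfy
\begin{equation}\label{W}
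\{r_{2i-1}r_{2j}:\ i,j\ge1\}\ \subset\ W\ \subset\ \{w_A:\ |A|\le2\}.
\end{equation}
{\it From now on $W$ is any system satisfying \eqref{W}.} In \cite{A} the
Rademacher sequence begins with the constant function $1$. The two systems built
from that sequence satisfy \eqref{W} too, so both conventions are covered.
A {\it polynomial in $W$} is a finite linear combination of elements of $W$.

\section{Equivalence of the chaos to the canonical basis of $l_2$}

\begin{theorem}\label{main}
Let $X$ be a s.s. The system $W$, and in particular each of the systems
\eqref{systems}, is equivalent in $X$ to the canonical basis of $l_2$ if and
only if $X\supset H$.
\end{theorem}

\noindent{\it Proof.} Since $W$ is orthonormal, the equivalence says that, for
some $c,C>0$ and all polynomials $f$ in $W$,
\begin{equation}\label{equiv}
c\|f\|_2\le\|f\|_X\le C\|f\|_2 .
\end{equation}
By completeness, \eqref{equiv} then extends to all series with coefficients in
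$l_2$. We begin with two classical estimates.

\begin{lemma}\label{bonami}
Every polynomial $f$ in $W$ satisfies
$$
\|f\|_{L_M}\le2e\|f\|_2\qquad\mbox{and}\qquad\|f\|_2\le9\|f\|_1 .
$$
\end{lemma}

\begin{proof}
Let $p=2m$ be a positive even integer. We show by induction on $n$ that
\begin{equation}\label{hyper}
\|g\|_p^2\le\sum_A(p-1)^{|A|}c_A^2\qquad\mbox{for }\
g=\sum_{A\subset\{1,\dots,n\}}c_Aw_A .
\end{equation}
The case $n=0$ is trivial. Write $g=u+r_nv$, where $u$ and $v$ involve only
$r_1,\dots,r_{n-1}$. Since
$\binom{2m}{2j}=\binom mj\prod_{i=1}^j\frac{2m-2i+1}{2i-1}\le\binom mj(p-1)^j$,
we have
$$
\int g^p\,d\mu=\int\sum_{j=0}^m\binom{2m}{2j}u^{2m-2j}v^{2j}\,d\mu
\le\int\big(u^2+(p-1)v^2\big)^m\,d\mu .
$$
The triangle inequality in $L_m$ gives
$\|g\|_p^2\le\|u\|_p^2+(p-1)\|v\|_p^2$, which completes the induction.

Now let $\|f\|_2=1$. By \eqref{hyper}, $\|f\|_p\le p-1$ for even $p$, and hence
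$\|f\|_k\le k$ for every integer $k\ge1$. As $k^k\le e^kk!$,
$$
\int e^{|f|/(2e)}\,d\mu\le1+\sum_{k=1}^\infty\frac{k^k}{(2e)^kk!}\le2 .
$$
Finally, H\"older's inequality gives
$1=\|f\|_2^3\le\|f\|_1\|f\|_4^2\le9\|f\|_1$.
\end{proof}

By Lemma~\ref{bonami} and \eqref{L1}, the left inequality in \eqref{equiv} holds
in every s.s., and the right one holds whenever $X\supset H$.

For the converse we use the following polynomials in $W$, which have
$\|f_n\|_2=1$:
$$
f_n=\frac1n\,(r_1+r_3+\dots+r_{2n-1})(r_2+r_4+\dots+r_{2n}).
$$

\begin{lemma}\label{major}
If $x\in L_\infty$ and $\|x\|_{L_M}\le1$, then there is an $n$ such that
$$
\mu\{|x|>z\}\le\mu\{6+24|f_n|>z\}\qquad\mbox{for all }z\ge0 .
$$
\end{lemma}

\begin{proof}
A sum $S$ of $m$ distinct Rademacher functions has $\int S^2\,d\mu=m$ and
$\int S^4\,d\mu=3m^2-2m$. By the Cauchy--Schwarz inequality,
$$
\frac{3m}4\le\int_{\{|S|\ge\sqrt m/2\}}S^2\,d\mu
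\le\big(3m^2\,\mu\{|S|\ge\sqrt m/2\}\big)^{1/2}.
$$
Since $S$ is symmetrically distributed, $\mu\{S\ge\sqrt m/2\}\ge3/32$.

Take a positive integer $N\ge\|x\|_\infty$ and put $n=N!$. Given $1\le k\le N$,
cut each of the two sums defining $f_n$ into $k$ blocks of length $m=n/k$. The
$2k$ block sums are independent. Hence they are all at least $\sqrt m/2$ on a
set of measure at least $(3/32)^{2k}$, and on this set
$f_n\ge(k\sqrt m/2)^2/n=k/4$. On the other hand, $\int e^{|x|}\,d\mu\le2$. By
Chebyshev's inequality and the bound $2e^{-6}<(3/32)^2$,
$$
\mu\{|x|>6k\}\le2e^{-6k}\le(3/32)^{2k}\le\mu\{6+24|f_n|\ge6k+6\}.
$$
The inequality between the outer terms also holds for $k=0$, when the right one
is $1$, and for $k>N$, when the left one is $0$. Given $z\ge0$, apply it with
the integer $k$ for which $6k\le z<6k+6$.
\end{proof}

We return to the theorem and suppose that the right inequality in \eqref{equiv}
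holds. Then $\|f_n\|_X\le C$ for all $n$; in particular,
$\|1\|_X=\|f_1\|_X\le C$. For $x$ and $n$ as in Lemma~\ref{major}, the symmetry
of $X$ gives
$$
\|x\|_X\le6\|1\|_X+24\|f_n\|_X\le30C .
$$
Thus $\|x\|_X\le30C\|x\|_{L_M}$ for all $x\in L_\infty$. If now $x\in H$, a
sequence of bounded functions converging to $x$ in $L_M$ is a Cauchy sequence in
$X$. Its limit in $X$ is $x$, because both spaces embed in $L_1$. Hence
$H\subset X$, and Theorem~\ref{main} is proved.\qed

\begin{remark}
If $K$ is the norm of the embedding $H\subset X$ and $C$ is the best constant in
\eqref{equiv}, the proof shows that $K/30\le C\le2eK$. It also gives the
sharpness of exponential integrability noted in \cite{A}. Indeed, if a s.s.\ $X$
contains all sums $\sum_{w\in W}a_ww$ with $(a_w)\in l_2$, the closed graph
theorem yields the right inequality in \eqref{equiv}. So $H$ is the smallest
s.s.\ containing all these sums.
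\end{remark}

\section{Complementability of the subspace generated by the chaos}

Write $\langle x,y\rangle=\int xy\,d\mu$. The associated space $X'$ consists of
all $y$ for which $\|y\|_{X'}=\sup\{\int|xy|\,d\mu:\|x\|_X\le1\}$ is finite. It
is again a s.s.\ \cite[\S II.4]{KPS}.

Let ${\cal R}(X)$ be the set of functions in $X$ that are sums of series
$\sum_{w\in W}a_ww$ converging in $L_2$. Allowing convergence in measure gives
the same set. Indeed, for a polynomial $f$ in $W$ we have $\|f\|_4\le3\|f\|_2$,
and the Cauchy--Schwarz step of Lemma~\ref{major} gives
$\mu\{|f|\ge\|f\|_2/2\}\ge1/144$. So a sequence of polynomials that is Cauchy in
measure is Cauchy in $L_2$.

The next result is \cite[Theorems 3 and 4]{A}, where the norm of $X$ is assumed
to be order semi-continuous. The averaging in the proof is the finite form of
Rudin's argument used in \cite[Theorem 2.b.4]{LT}; see also \cite{C}.

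\begin{theorem}\label{compl}
Let $X$ be a s.s. The subspace ${\cal R}(X)$ is complemented in $X$ if and only
if $H\subset X\subset H'$.
\end{theorem}

\noindent{\it Proof.} Let $X_n$ be the span of the $w_A$ with
$A\subset\{1,\dots,n\}$, that is, the space of functions constant on the dyadic
intervals of length $2^{-n}$. Let $E_n$ be the operator of averaging over these
intervals, and put
$$
P_nx=\sum_{w\in W\cap X_n}\langle x,w\rangle w .
$$

Suppose that $H\subset X\subset H'$. For $x\in X$, Lemma~\ref{bonami} gives
$$
\|P_nx\|_2^2=\langle x,P_nx\rangle\le\|x\|_{H'}\|P_nx\|_{L_M}
\le2e\|x\|_{H'}\|P_nx\|_2 .
$$
Hence the sequence $(\langle x,w\rangle)_{w\in W}$ has $l_2$-norm at most
$2e\|x\|_{H'}$. By Theorem~\ref{main} and the embedding $X\subset H'$, the map
$x\mapsto\sum_{w\in W}\langle x,w\rangle w$ is a bounded projection of $X$ onto
${\cal R}(X)$.

For the converse, given $\varepsilon\in\{\pm1\}^n$, let $T_\varepsilon$ be the
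change of variable that flips the $i$th binary digit whenever
$\varepsilon_i=-1$. It is an isometry of $X$, and
$T_\varepsilon w_A=(\prod_{i\in A}\varepsilon_i)w_A$ for $w_A\in X_n$. We also
need a standard fact, which we prove to show that no extra hypothesis on $X$ is
required.

\begin{lemma}\label{average}
$\|E_nx\|_X\le\|x\|_X$ for every $x\in X$.
\end{lemma}

\begin{proof}
Since $|E_nx|\le E_n|x|$, we may take $x\ge0$. We may also assume that $x$ is
nonincreasing on each dyadic interval of length $2^{-n}$, because rearranging it
there changes neither side. For $m>n$, let $x_m\in X_m$ equal the infimum of $x$
on each open dyadic interval of length $2^{-m}$. Then $0\le x_m\uparrow x$
almost everywhere, so $E_nx_m\to E_nx$ in the finite-dimensional space $X_n$.
But $E_nx_m$ is the mean of the functions $T_\varepsilon x_m$ over all
$\varepsilon\in\{\pm1\}^m$ with $\varepsilon_1=\dots=\varepsilon_n=1$. Therefore
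$\|E_nx_m\|_X\le\|x_m\|_X\le\|x\|_X$.
\end{proof}

Now let $Q$ be a bounded projection of $X$ onto ${\cal R}(X)$. Then
$$
P_n=2^{-n}\sum_{\varepsilon\in\{\pm1\}^n}T_\varepsilon E_nQT_\varepsilon E_n .
$$
Indeed, both sides factor through $E_n$, and the right side sends each
$w_A\in X_n$ to $\langle Qw_A,w_A\rangle w_A$, which is $w_A$ if $w_A\in W$ and
$0$ otherwise. By Lemma~\ref{average}, $\|P_nx\|_X\le\|Q\|\,\|x\|_X$ for all
$x\in X$.

Let $f$ be a polynomial in $W$, and choose $n$ with $f\in X_n$. For $x\in X$,
Lemma~\ref{bonami} and \eqref{L1} give
$$
|\langle f,x\rangle|=|\langle f,P_nx\rangle|\le9\|f\|_2\|P_nx\|_1
\le9D\|Q\|\,\|f\|_2\|x\|_X .
$$
Thus $\|f\|_{X'}\le9D\|Q\|\,\|f\|_2$. Since the left inequality in \eqref{equiv}
always holds, Theorem~\ref{main} applied to $X'$ gives $H\subset X'$.
Consequently $X\subset H'$.

Next, $|\langle f,g\rangle|\le9\|f\|_2\|g\|_1$ for every polynomial $g$ in $W$.
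By the Hahn--Banach theorem there is an $h\in L_\infty$ with
$\|h\|_\infty\le9\|f\|_2$ and $\langle h,w\rangle=\langle f,w\rangle$ for all
$w\in W$. Then $f=P_nh$, so
$$
\|f\|_X\le\|Q\|\,\|h\|_X\le9\|Q\|\,\|1\|_X\|f\|_2 .
$$
Theorem~\ref{main} gives $H\subset X$, and Theorem~\ref{compl} is proved.\qed

\end{document}
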